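\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Relativistic Stars in $f(R)$ Theories of Dark Energy: Existence at Every Central Pressure, and the Limits of Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the viable $f(R)$ models of dark energy a curvature singularity lies very close, in field space, to the de Sitter point. It was once argued that this forbids relativistic stars. Such stars were later found numerically, for selected parameters and unrealistic densities. We prove that they exist for \emph{every} central pressure and every monotone Lipschitz equation of state whose surface density is at least $10^3$ times the dark energy density. The stars are enclosed by a regular horizon, and their Ricci scalar obeys an explicit bound. We then determine their limit for realistic densities and strong screening. It does not depend on $f$. If $P\le\rho/3$ throughout, it is the star of general relativity. If $P>\rho/3$ in a central core, it is a massless Brans--Dicke solution, continued by general relativity from the first maximum of the scalar field, when there is one.
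\end{abstract}

\section{Introduction}

A cosmological constant describes the late acceleration of the universe well, but does not explain it. Among the alternatives that modify general relativity (GR), the $f(R)$ models of Hu and Sawicki \cite{HS} and of Starobinsky \cite{Sta} have been studied most. They hide their scalar field $\phi=f'(R)$ from local tests by the Chameleon mechanism \cite{KW}. This has a price: $\phi\to1$ means $R\to\infty$, and the de Sitter value $\phi_s$ must be very close to $1$.

Frolov \cite{Fro} suggested that compact matter drives $\phi$ into this singularity. Kobayashi and Maeda (KM) \cite{KM} then argued that the surface potential of a star cannot exceed $\frac43(1-\phi_s)$, which is about $0.1$ in their main example. Straumann's review \cite{Str} regarded this as probably fatal for the models.

Numerical work soon contradicted KM. Babichev and Langlois \cite{BL} found strong-field stars, but only when $P>\rho/3$ holds at most in a limited region. Upadhye and Hu \cite{UH} found homogeneous stars, also with large central pressure, at $100$ times the dark energy density, and they outlined an overshoot--undershoot argument for the general case. For a neutron star the density contrast is about $10^{44}$. Direct integration has not reached even the solar value \cite{GS}, and to our knowledge no existence theorem has been published for these models.

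We prove such a theorem here, with no weak-field assumption and no upper limit on density or pressure (Theorem 1). We also find what the stars look like in the physical regime (Theorem 2). Sections 2 and 3 introduce the models and two a priori estimates. Section 4 proves existence, Section 5 identifies the horizon with that of de Sitter space, and Section 6 treats the limit of strong screening.

\section{Metric $f(R)$ gravity with a curvature singularity}

We use units with $c=8\pi G=1$. The field equations are
\begin{equation}
f'R_{\alpha\beta}-\tfrac12 f g_{\alpha\beta}+(g_{\alpha\beta}\Box-\nabla_\alpha\nabla_\beta)f'=T_{\alpha\beta}.\label{fe}
\end{equation}
Only the high-curvature branch of $f$ will matter. We call $f$ \emph{admissible} if it is smooth on a half line $[R_b,\infty)$, $R_b\ge0$, and has the following properties:

(i) $f(R_b)<0$, $f'(R_b)=0$, and $f''>0$ for $R>R_b$.

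(ii) $f'(R)\to1$ and $f(R)-R\to-2\Lambda$ as $R\to\infty$.

(iii) $2f-Rf'$ has exactly one zero $R_s>R_b$, the de Sitter point.

Then $\phi=f'(R)$ runs through $(0,1)$, and we regard $R$ and $f$ as functions of $\phi$. Put
\begin{equation}
U=R\phi-f,\qquad W=2f-R\phi=R\phi-2U,\qquad V=\frac{U}{2\phi^2}.
\end{equation}
Since $dU/d\phi=R$, the function $U$ is increasing and convex, with $U(0)>0$. Since $f-R$ is convex and has a limit, $R(1-\phi)\to0$, and so $U(1)=2\Lambda$. Thus
\begin{equation}
0<U<2\Lambda,\qquad W>-4\Lambda .
\end{equation}
The function $W$ has the sign of $\phi-\phi_s$ and diverges as $\phi\to1$. As $\phi\,dV/d\phi=W/2\phi^2$, the potential $V$ has its minimum $V_s>0$ at $\phi_s$.

The distance of the model from $R-2\Lambda$ is measured by
\[ \eta:=1-U(0)/2\Lambda\in(0,1). \]
Let $\phi_1$ be the value at which $f=0$. We have $\phi_1<\phi_s$, because $f(R_s)>0$. Convexity of $U$ gives the first of the inequalities
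\begin{equation}
R\,(1-\phi)\le2\Lambda\eta,\qquad 1-\eta\le\phi_1<\phi_s. \label{eta}
\end{equation}
The second follows from it, since $R\phi_1=U(\phi_1)\ge2\Lambda(1-\eta)$ at $\phi_1$.

The models of \cite{HS} and \cite{Sta} have the form
\[ f=R-2\Lambda+2\Lambda\chi(s),\qquad s=R/b,\qquad \lambda:=2\Lambda/b, \]
with $\chi=(1+s^n)^{-1}$ and $\chi=(1+s^2)^{-n}$, respectively. In both cases $\chi''>0\ge\chi'''$ for all $s$ from some $s_0$ on. If $f$ and $f'$ are negative at $s_0$, the model is admissible. Indeed, $f'$ then has a zero $s_b>s_0$ at which $f<0$, and (iii) holds because $d^2W/dR^2=-Rf'''\ge0$.

This covers all sufficiently large $\lambda$, the regime required by local tests. Moreover $\eta=\chi(s_b)-s_b\chi'(s_b)\to0$ as $\lambda\to\infty$. For Starobinsky's model one can take $s_0^2=3/(2n+1)$. This shows that both examples of KM, $(n,\lambda)=(1,2.088)$ and $(2,1.827)$, are admissible too.

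\section{Static spherically symmetric stars}

The matter is an ideal fluid whose energy density $\rho(P)$ is non-decreasing and locally Lipschitz. Throughout we assume
\begin{equation}
\rho_0:=\rho(0)\ge10^3\Lambda. \label{thr}
\end{equation}
The right side is about $10^{-26}\,$g\,cm$^{-3}$, so this is no restriction for real stars. The indices $c$ and $*$ denote central and surface values, and $h(P)=\int_0^PdP/(\rho+P)$.

We use proper distance $l$ in the Einstein frame,
\[ \phi\,g=-a^2dt^2+dl^2+r^2d\Omega^2,\qquad N:=-g_{tt}=a^2/\phi,\qquad\psi:=\ln\phi . \]
A dot denotes $d/dl$. In this frame (\ref{fe}) becomes Einstein's equation for the fluid with density $\rho/\phi^2$ and pressure $P/\phi^2$, together with the scalar field $\sqrt{3/2}\,\psi$ with potential $V$. In terms of
\[ F=r^2\dot a,\qquad A=ar\dot r,\qquad q=ar^2\dot\psi \]
the structure equations are
\begin{align}
\dot F&=\frac{ar^2}{2\phi^2}(\rho+3P-U),\label{F}\\
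\dot A&=a-\frac{ar^2}{2\phi^2}(\rho-P+U),\label{A}\\
\dot q&=\frac{ar^2}{3\phi^2}(W-\rho+3P),\label{q}
\end{align}
with $e^{h}\sqrt N$ constant in the fluid. There is also a constraint. With $x=r\dot a/a$, $y=\dot r$, $\sigma=r\dot\psi$ and $v=r^2V$ it reads
\begin{equation}
y^2+2xy=1+r^2P/\phi^2+\tfrac34\sigma^2-v.\label{C}
\end{equation}
The difference of its two sides, multiplied by $a^2r^2$, is constant by the other equations. It therefore vanishes for solutions with a regular center. From (\ref{A}) and (\ref{C}) we get
\begin{equation}
2r\dot y=1-y^2-r^2\rho/\phi^2-\tfrac34\sigma^2-v.\label{y}
\end{equation}

Two combinations will be important. The first is $J=F-q/2$, which equals $-ar^2\dot h$ in the fluid. The second is $H=F-3q/2=ar^2\frac{d}{dl}\ln(\sqrt N/\phi)$. They satisfy
\begin{equation}
\dot J=\frac{ar^2}{6\phi^2}(4\rho+6P-Z),\qquad \dot H=\frac{ar^2}{2\phi^2}(2\rho-f).\label{JH}
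\end{equation}
Here $Z:=R\phi+U=W+3U=f+2U$ is a strictly increasing function of $\phi$.

At the center we impose $a=1$, $r=0$, $\dot r=1$, $F=A=q=0$, $P=P_c$ and $\phi=\phi_c$. For local questions we extend $\rho(P)$ by constants outside $[0,P_c]$. Integrating (\ref{F})--(\ref{q}) twice gives a fixed point problem for $(a,\psi,r^2/l^2)$. On a short interval it is a contraction, in a sup norm that gives $r^2/l^2$ a small weight. So, as in GR \cite{RS}, there is a unique local solution. It depends continuously on $\phi_c$, and so does $J/l^3$. At the surface $l_*$, where $P=0$, we switch to the vacuum equations, keeping $a,r,\psi,F,A,q$ continuous.

By a \emph{star} we mean such a solution with $0<\phi<1$ and with $\dot P<0$ on $(0,l_*]$, which ends at a finite $l_H>l_*$ on a regular horizon. This means that $a\to0$ and $q\to0$, while $r$, $\phi$ and $\dot a$ have finite limits with $r>0$, $0<\phi<1$ and $\dot a<0$. It is the boundary condition of \cite{UH}.

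The following estimates do not depend on $\phi_c$ or on the shape of $f$. Put
\[ X=\sqrt{7(\rho_c+3P_c)/\rho_0},\qquad Y=1/(5+10X). \]

\begin{lemma}
On any interval $(0,l)$ on which $P>0$ and $J>0$,
\[ -F<q<2F,\quad Y\le y\le1,\quad 0<x\le X,\quad \frac{r^2\rho_0}{\phi^2}\le13,\quad v\le\frac{13\Lambda}{\rho_0}. \]
\end{lemma}

\begin{proof}
We have $F>0$ by (\ref{thr}) and (\ref{F}), and $q<2F$ because $J>0$. The derivative of $F+q$ has the sign of $\rho+15P+2W-3U>\rho_0-14\Lambda>0$, so $q>-F$.

As long as $y>0$, Eq.~(\ref{y}) shows that $r(1-y^2)$ increases, so $y\le1$. Let $u=r\sqrt{\rho_0}/\phi$ and $L=y+u/2$. Then $r\dot u=u(y-\sigma)$, and
\[ 2r\dot L\le1-u^2+(uy-y^2)-(u\sigma+\tfrac34\sigma^2)\le1-\tfrac5{12}u^2 . \]
If $L\ge9/5$, then $u\ge8/5$ and hence $\dot L<0$. Since $L(0)=1$, we have $L<9/5$ throughout. Thus $u^2<13$ and $v\le13\Lambda/\rho_0\le0.013$. By (\ref{C}), $y=0$ would require $v\ge1$, so $y$ stays positive.

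Finally, (\ref{F}) gives
\[ r\dot x=-xy-x^2-v+r^2(\rho+3P)/2\phi^2<X^2-x^2, \]
so $x\le X$. Then (\ref{C}) gives $y(1+2X)\ge1-v$, and hence $y\ge Y$.
\end{proof}

\begin{lemma}
Let a solution reach its surface with $J>0$ on $(0,l_*]$. On any interval $[l_*,l]$ on which $F\ge0$ and $V$ is non-increasing,
\[ Y\le y\le1,\qquad v^{3/2}\le6v_*^{1/2}+8v_*^{3/2},\qquad \frac{\dot a}a\le\frac{Xr_*}{r^2},\qquad\ln\frac a{a_*}\le\frac XY . \]
If $V$ stays non-increasing, with $\phi$ in a compact subset of $(0,1)$, for as long as $F>0$, then $F$ vanishes at a finite $l_m$.
\end{lemma}

\begin{proof}
The function $z=F/a$ satisfies
\begin{equation}
\dot z=-z^2/r^2-r^2V.\label{z}
\end{equation}
Hence $z\le z_*\le Xr_*$, which is the third inequality and also gives $x\le X$. While $y>0$ we again have $y\le1$, so $dz/dr\le-z^2/r^2-r^2V$.

For $r\le2r_*$ we have $v\le4v_*$. For larger $r$, integrating $d(1/z)/dr\ge r^{-2}$ gives $z\le2r_*$ at $r=2r_*$. Since $V$ is non-increasing, it follows that
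\[ 0\le z\le2r_*-\tfrac13V(r^3-8r_*^3). \]
Multiplying by $V^{1/2}\le V_*^{1/2}$ gives the bound on $v$. With $v_*\le0.013$ it implies $v<4/5$. By (\ref{C}) we then have $y\ge Y$, so $y$ stays positive. Integrating $\dot a/a$ with $dl\le dr/Y$ gives the last inequality.

These bounds keep the solution regular while $F>0$. Since $\dot z\le-r_*^2V_s$, this lasts only for a finite distance.
\end{proof}

\section{Existence of relativistic stars in $f(R)$ gravity}

In GR with a cosmological constant, B\"ohmer \cite{Boe} proved that stars exist for all central pressures if $\rho_0>2\Lambda$. The analogue holds here, despite the singularity at $\phi=1$.

\begin{theorem}
Let $f$ be admissible and $\rho_0\ge10^3\Lambda$. For every $P_c>0$ there is a star with central pressure $P_c$, whose metric is smooth up to and including the horizon in the vacuum region. Every star satisfies
\begin{equation}
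0<R\le\frac{D+4\Lambda}{\phi_s},\qquad D:=\max_{0\le P\le P_c}(\rho-3P).\label{Rb}
\end{equation}
If $\rho\ge3P$ for all $P\le P_c$, then also $\phi_s\le\phi<1$ everywhere.
\end{theorem}

Up to the factor $1/\phi_s$, the bound (\ref{Rb}) is the largest value of $R$ in GR. The proof uses Coleman's overshoot--undershoot idea \cite{Col}, proposed for this problem in \cite{KM,UH}. What has to be shown is that both kinds of solution occur, that both form open sets, and that a solution of neither kind ends on a regular horizon.

\begin{proof}
\emph{Step 1: The interior.} Define $\phi_+$ by $Z(\phi_+)=4\rho_c+6P_c$, and let $0<\phi_c<\phi_+$. By (\ref{JH}), $J>0$ near the center. Follow the solution to the first point at which $P=0$, $J=0$ or $\phi=\phi_+$. Before that point $a\ge1$ and $N_c\le N\le N_ce^{2h_c}$, so
\begin{equation}
\phi\ge\phi_ce^{-2h_c},\qquad a\le e^{h_c}\phi_c^{-1/2}.\label{low}
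\end{equation}
By Lemma 1, $r$ is bounded and $\dot r\ge Y$. The point is therefore reached at finite $l$, and the solution is regular there.

We call the solution \emph{stopped} if $J=0$ or $\phi=\phi_+$ at this point. We claim that then $q>0$ and $\phi>\phi_s$ there, and that the crossing is transversal.

If $J=0$, then $q=2F>0$. Also $\dot J\le0$, so $Z\ge4\rho_0$ and $W=Z-3U>0$. Just before the point, $Z$ is strictly smaller and $4\rho+6P$ is not smaller. If $\dot J$ vanished at the point, we would thus have $\dot J>0$ and $J<0$ just before it. Hence $\dot J<0$.

If $\phi=\phi_+$, then $W\ge4\rho_c-6\Lambda>\rho_c$, so $\phi>\phi_s$ and $\dot q>0$. If $q$ were not positive, $\phi$ would exceed $\phi_+$ just before the point. This proves the claim.

\emph{Step 2: Two open sets.} A solution that is not stopped is continued into the vacuum. There $\dot q$ has the sign of $\phi-\phi_s$, and $\dot\phi$ has the sign of $q$. So neither of the regions
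\[ D_+=\{q>0,\ \phi>\phi_s\},\qquad D_-=\{q<0,\ \phi<\phi_s\} \]
can be left, and $|q|$ increases in both.

Let $I_+$ be the set of $\phi_c$ for which the solution is stopped or lies in $D_+$ at some $l\ge l_*$. Let $I_-$ be the set for which it is not stopped and lies in $D_-$ at some $l\ge l_*$. These sets are disjoint.

A solution that is not stopped reaches its surface transversally. Its neighbors are therefore not stopped either, and their exteriors depend continuously on $\phi_c$. A neighbor of a stopped solution is, by Step 1, either stopped too or reaches its surface close to the stopping point. In the latter case it lies in $D_+$. Hence $I_+$ and $I_-$ are open.

\emph{Step 3: Neither set is empty.} For $\phi_c=\phi_+$ we have $\dot q>0$ near the center, so $\phi>\phi_+$ at small $l$ while $P>0$. By continuity, every $\phi_c$ slightly below $\phi_+$ belongs to $I_+$.

Now let
\begin{equation}
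\phi_c<\phi_-:=\phi_1\exp(-h_c-2X/3Y).\label{minus}
\end{equation}
As long as $\phi\le\phi_1$, we have $f\le0$ and $Z\le4\Lambda$. By (\ref{JH}), $H$ is then positive, and so is $J$ in the fluid. Thus $\phi/\sqrt N$ decreases, and $\phi\le\phi_ce^{h_c}<\phi_1$ in the fluid. The solution is not stopped.

Suppose it never enters $D_-$. Then, outside the fluid and while $\phi\le\phi_1$, we have $q\ge0$, so $V$ is non-increasing. Moreover $H>0$ means $\dot\psi<\frac23\dot a/a$. Lemma 2 and (\ref{minus}) now show that $\phi$ stays below $\phi_1$ until $F$ vanishes. At that point $H=-3q/2\le0$, a contradiction. Hence $\phi_c\in I_-$.

Since $(0,\phi_+)$ is connected, some $\phi_c$ lies in neither set. We show that it gives a star.

\emph{Step 4: The horizon.} For this solution
\begin{equation}
q\,(\phi-\phi_s)\le0\qquad(l\ge l_*).\label{mono}
\end{equation}
Hence $|\phi-\phi_s|$, $|q|$ and $V$ are non-increasing outside the fluid, and $\phi$ stays between $\phi_*$ and $\phi_s$. By Lemma 2, $F$ vanishes at some $l_m$. Beyond it $F$ is negative and decreasing, and $a$ decreases.

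Put $\omega=ar^2$ and $\theta=\dot\omega/\omega$. The vacuum equations give
\[ \dot\theta=-(\dot a/a)^2-2(\dot r/r)^2-\tfrac32\dot\psi^2-V\le-\tfrac13\theta^2-V_s . \]
So $w=\omega^{1/3}$ satisfies $\ddot w\le-V_sw/3$. By Sturm comparison the maximal interval of existence ends at a finite $l_H$, and by concavity $\omega$ is bounded. The derivatives of $F$, $A$ and $q$ are then bounded, so these functions have limits $F_H<0$, $A_H$ and $q_H$. We have
\[ \dot\omega=F+2A,\qquad \dot a/a=F/\omega,\qquad\dot r/r=A/\omega,\qquad\dot\psi=q/\omega . \]
If $\omega$ had a positive limit, the solution could be continued. Therefore $\omega=O(\tau)$, where $\tau=l_H-l$, and $\int dl/\omega$ diverges. It follows that $a\to0$. Since $\psi$ is bounded, it also follows that $q_H=0$.

The constraint can be written as
\[ A^2+2AF=a\omega-\omega^2V+\tfrac34q^2, \]
so $A_H(A_H+2F_H)=0$. The choice $A_H=-2F_H$ would give $\dot\omega\to-3F_H>0$, which is impossible for a positive function that tends to zero. Thus $A_H=0$, $A=O(\tau)$ and $\omega\sim|F_H|\tau$. Consequently $\dot r/r$ is bounded, $r\to r_H\in(0,\infty)$, and $\dot a\to F_H/r_H^2<0$. We have found a star.

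For smoothness, put $d\xi=a\,dl$ and $B=a^2$. In vacuum
\begin{equation}
\begin{gathered}
B_\xi=\frac{2F}{r^2},\qquad F_\xi=-v,\qquad A_\xi=1-v,\\
q_\xi=\frac{r^2W}{3\phi^2},\qquad r_\xi=\frac A{Br},\qquad\psi_\xi=\frac q{Br^2}.
\end{gathered}\label{xi}
\end{equation}
At the horizon $B$ has a simple zero, and $A$ and $q$ vanish. If $r$ and $\psi$ are $C^k$ up to $\xi_H$, then so are $A/B$ and $q/B$, and hence $r$ and $\psi$ are $C^{k+1}$. By induction, $\phi$ and the metric $\phi g=-B\,d\tilde t^{\,2}+2\,d\tilde t\,d\xi+r^2d\Omega^2$, with $d\tilde t=dt+d\xi/B$, are smooth there.

\emph{Step 5: The bounds.} Any star has $q_H=0$. It therefore never enters $D_\pm$ in vacuum, and it satisfies (\ref{mono}).

If $\max\phi>\phi_s$, the maximum is attained in $[0,l_*]$. At that point $q=0$, and (\ref{q}) requires $W\le\rho-3P\le D$. This is also where $R$ is largest, and there $R\phi_s\le R\phi=W+2U\le D+4\Lambda$. If instead $\max\phi\le\phi_s$, then $R\le R_s=2U(\phi_s)/\phi_s\le4\Lambda/\phi_s$.

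In the same way, a minimum below $\phi_s$ requires $\rho-3P\le W<0$ at some point of the fluid. This proves the last assertion.
\end{proof}

\textit{Remarks}. KM allow $\phi_c$ only up to the value at which $W=\rho_c-3P_c$, because $\phi$ initially increases for larger values. It can turn around again, as was observed in \cite{UH}. Our interval $(0,\phi_+)$ includes such solutions.

Step 5 shows that every star has $\phi<\phi_+$, so its $\phi_c$ lies in neither $I_+$ nor $I_-$. By Step 3, every star then satisfies
\begin{equation}
\phi_c\ge\phi_-,\qquad \max_{[0,l_m]}\phi\ge\phi_1.\label{reach}
\end{equation}
For the second inequality, note that otherwise $H>0$ at $l_m$, which puts the solution in $D_-$.

\section{Limit of realistic densities}

We now fix the equation of state and $P_c$, and consider a sequence of admissible models with $\Lambda\to0$. We assume that either $\eta\to0$, or all the models are rescalings $\epsilon f(R/\epsilon)$ of a single one. For each model we choose \emph{any} star with central pressure $P_c$. We suppress the index of the sequence. The letters $c$ and $C$ denote positive constants that do not depend on it.

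By (\ref{eta}), (\ref{low}), (\ref{mono}), (\ref{reach}) and the two lemmas, we have on $[0,l_m]$
\begin{equation}
c\le\phi<1,\quad1\le a\le C,\quad Yl\le r\le l,\quad |F|+|q|\le C\min(l^3,1),\label{unif}
\end{equation}
and $l_*\le C$. In the fluid $|\dot h|\le Cl$, so $l_*\ge c$ and $z_*\ge c$. Since $V\le C\Lambda$, Eq.~(\ref{z}) then shows that $l_m\to\infty$.

\begin{proposition}
Along the sequence, $\phi_H-\phi_s\to0$, and the physical areal radius $r_H/\sqrt{\phi_H}$ of the horizon is asymptotic to the de Sitter value $\sqrt{12/R_s}$. Eventually $\dot r>0$ on all of $[0,l_H)$.
\end{proposition}

\begin{proof}
At $l_m$ we have $x=0$, $\sigma\to0$ by (\ref{unif}), and $v\to0$ by Lemma 2. So $y\to1$ by (\ref{C}). Rescale lengths and time so that $V=3$ and $a=1$ at $l_m$, and put $\xi=0$ there. Then $r_m\to0$ and $|q|\le|\sigma_m|r_m$ for $\xi\ge0$. Equations (\ref{C}) and (\ref{y}) give
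\[ r_{\xi\xi}=-3q^2/4B^2r^3 . \]

Fix a small $\varepsilon>0$. As long as $B\ge\varepsilon$ and $r_\xi\ge1/2$,
\[ \int|r_{\xi\xi}|\,d\xi\le\sigma_m^2/\varepsilon^2\to0,\qquad\int|\psi_\xi|\,d\xi\le2|\sigma_m|/\varepsilon\to0 . \]
Thus $r_\xi\to1$ and $V\to3$ uniformly. By (\ref{xi}), up to the point where $B=\varepsilon$,
\[ r=\xi+o(1),\qquad F=-\xi^3+o(1),\qquad B=1-\xi^2+o(1). \]

Beyond that point $r\le\xi+o(1)$ by concavity, and $B_\xi\le-1/4$ while $r\le2$. The remaining $\xi$-interval therefore has length at most $4\varepsilon$, and $B\ge(\xi_H-\xi)/4$ on it. Also $A=\int_\xi^{\xi_H}(v-1)\,d\xi\ge-(\xi_H-\xi)$, so $(r^2)_\xi=2A/B\ge-8$. Hence $r_H^2=1+O(\varepsilon)+o(1)$. Since $\varepsilon$ is arbitrary, $r_H\to1$.

Next, $\int r^2|W|/3\phi^2\,d\xi=|q_m|\to0$. So $W/\Lambda\to0$ at some point with $1/4\le\xi\le1/2$, and this forces $\phi_m-\phi_s\to0$. For a rescaled model this follows from (iii). For $\eta\to0$ it follows from (\ref{eta}), which gives $W\le2\Lambda\eta/(1-\phi)-4\Lambda(1-\eta)$. By (\ref{mono}), $\phi_H-\phi_s\to0$ as well.

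Therefore $V_sr_H^2\to3$ and $v_H\to3$. The assertion on the radius follows from $R_s=4\phi_sV_s$. At the horizon $r_\xi=(1-v_H)/(B_\xi r_H)>0$, and by concavity $r_\xi>0$ before it.
\end{proof}

\section{Chameleon mechanism in strong fields}

The source of the scalar field is $\rho-3P$, which can change sign in a neutron star. For a Chameleon with an inverse power potential, de Aguiar and Mendes \cite{AM} found numerically that the core is then partly unscreened. They also saw the mass--radius curves approach a limiting curve as the scale of the potential is lowered. For $f(R)$ gravity we can identify the limit and prove convergence.

Assume that the trace changes sign at most once. That is, there is a $P_t\in(0,P_c]$ with $\rho\ge3P$ for $P\le P_t$, and $\rho<3P$ for $P_t<P\le P_c$. The region $P>P_t$, which may be empty, is called the \emph{core}.

For $U=W=0$, Eqs.~(\ref{F})--(\ref{C}) describe massless Brans--Dicke gravity with $\omega_{BD}=0$. They are invariant under $(\phi,l,r)\to(k\phi,kl,kr)$, so the regular solution with central pressure $P_c$ is unique up to this scaling. We define the \emph{limit star} as follows:

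(a) Follow this solution as long as $q>0$, say up to $\hat l\in[0,\infty]$.

(b) Fix the scale by requiring $\phi(\hat l)=1$.

(c) If $\hat l$ is finite, continue with the equations of GR, that is, with $\phi=1$ and $q=U=0$.

That this prescription makes sense is part of the next theorem. It does not involve $f$. Without a core, $\hat l=0$, and we obtain the Tolman--Oppenheimer--Volkoff (TOV) star. We define the surface potential by $\Phi=\frac12[1-N(l_*)/N(l_m)]$, with $l_m=\infty$ for the limit star. For a TOV star, $\Phi=GM/r_*$.

\begin{theorem}
Fix the equation of state and $P_c$ as above. Take any sequence of admissible models with $\Lambda\to0$ and $\eta\to0$, and any star in each. Then $a$, $r$, $\phi$ and their first derivatives converge to those of the limit star, uniformly on bounded intervals of $l$. The radius $r_*$ and the potential $\Phi$ converge too. The limit star is the TOV star if there is no core. If there is a core, it has $\phi_c<1$.
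\end{theorem}

\begin{proof}
\emph{Step 1: $\phi$ does not decrease below $\phi_s$.} Suppose there is a core. Since $|\dot h|\le Cl$, we have $3P-\rho\ge c$ on some fixed interval $[0,\delta]$. In the rest of the core $3P-\rho\ge0$. As $W>-4\Lambda$, Eq.~(\ref{q}) gives, for small $\Lambda$,
\begin{equation}
q\ge c\min(l,\delta)^3\quad\text{in the core}.\label{core}
\end{equation}
Outside the core, $\dot q<0$ wherever $\phi<\phi_s$. A solution that entered $D_-$ there could never leave it, contrary to (\ref{mono}). So $q\ge0$ wherever $\phi<\phi_s$.

Let $l_1$ be the first point at which $\phi\ge\phi_1$. By (\ref{reach}), $l_1\le l_m$. We conclude that
\begin{equation}
q\ge0\ \text{ on }[0,l_1],\qquad1-\eta\le\phi<1\ \text{ for }l\ge l_1.\label{split}
\end{equation}
For $l<l_1$ we have $-4\Lambda<W<0$.

\emph{Step 2: $q$ is small beyond $l_1$.} Fix $K>0$. On $[0,K+1]$ we have $|q|\le C$ and $\dot q\ge-C$. Only the lower bound on $W$ is used here.

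If $q(l)=k>0$ at some $l\in[l_1,K]$, then $q\ge k/2$ on $[l,l+k/2C]$. If $q(l)=-k<0$, then $q\le-k/2$ on $[l-k/2C,l]$, and this interval lies beyond $l_1$ because $q(l_1)\ge0$. In either case $\psi$ changes by at least $ck^2$ on the interval. By (\ref{split}),
\begin{equation}
|q|\le C\sqrt\eta\quad\text{on }[l_1,K].\label{small}
\end{equation}

\emph{Step 3: Compactness.} By (\ref{unif}), the derivatives of $a,r,\psi,F,A$ are uniformly bounded on $[0,K]$. The derivative of $q$ is uniformly bounded on $[0,\min(l_1,K)]$, and beyond $l_1$ we have (\ref{small}). Every subsequence therefore has a further subsequence along which these six functions converge locally uniformly, and along which $l_*$ and $l_1\in[0,\infty]$ converge. Near the center, $\dot a$, $\dot\psi$ and $\dot r-1$ are uniformly $O(l)$, so the first derivatives converge as well.

We pass to the limit in the integrated equations. On $[0,l_1)$ the limit solves the massless Brans--Dicke equations, with $q\ge0$. For $l\ge l_1$ it has $\phi=1$ and $q=0$, and it solves the equations of GR. In the fluid, $J>0$ in both regions, by (\ref{JH}) in the first and because $J=F$ in the second. So the limit of $l_*$ is the first zero of the limiting pressure.

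For $l_*\le l\le l_m$, Eq.~(\ref{unif}) gives the uniform estimate
\begin{equation}
\int_l^{l_m}\bigl(|\dot\psi|+\dot a/a\bigr)\,dl\le C/l.\label{tail}
\end{equation}
Hence $N(l_m)$ converges to the value of $N$ at infinity for the limit, and $\Phi$ converges. If $l_1\to\infty$, then (\ref{tail}) and $\phi(l_1)=\phi_1\to1$ show that the limit has $\phi(\infty)=1$.

\emph{Step 4: Identification of the limit.} If there is a core, (\ref{core}) shows that $q>0$ in it, so $l_1>0$. Beyond the core, $q$ is non-increasing and non-negative on the Brans--Dicke part. It therefore vanishes identically after its first zero $\hat l\le l_1$. From there on $\phi$ is constant, equal to $\phi(l_1)=1$, and the equations of GR hold. If $q$ has no such zero, then $\hat l=l_1=\infty$ and $\phi(\infty)=1$. Without a core the same reasoning gives $q\equiv0$ and $\phi\equiv1$.

In all cases the limit is given by (a)--(c). It is unique, so the whole sequence converges. Finally, $q>0$ in the core implies $\phi_c<1$.
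\end{proof}

For a homogeneous fluid, the condition $P_c\le\rho/3$ corresponds in GR to $\Phi\le5/18$. By Theorem 2, all these potentials are approached as $\Lambda,\eta\to0$. The bound $\frac43(1-\phi_s)\le\frac43\eta$ of KM tends to zero in the same limit, so it is false.

When there is a core, \textbf{the deviation from GR cannot be removed by making $\eta$ smaller}. By (\ref{eta}), $R\to0$ wherever the limiting $\phi$ is below $1$. GR instead has $R=\rho-3P<0$ at the center.

The size of the effect can be computed near its onset. Suppose that $\rho(P)$ is $C^1$ near $P_t$, with $\rho':=d\rho/dP<3$ there, and put $\Delta=3P_c/\rho_c-1$. Take the Brans--Dicke solution with central value $\phi=1$. For $\rho_cl^2=O(\Delta)$ and to leading order in $\Delta$, Eq.~(\ref{JH}) gives $h_c-h=\rho_cl^2/6$. Hence
\[ 3P-\rho=\rho_c\Delta-kl^2,\qquad k=\tfrac29(3-\rho')\rho_c^2,\qquad \dot\psi=\frac{\rho_c\Delta}{9}\,l-\frac{k}{15}\,l^3 . \]
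So $\hat l^{\,2}=5\rho_c\Delta/3k$, and the unscreened region is larger in radius than the core by the factor $\sqrt{5/3}$. Integrating $\dot\psi$ up to $\hat l$ and applying (b), we obtain for the limit star
\begin{equation}
1-\phi_c=\frac{5}{24}\,\frac{\Delta^2}{3-\rho'}\,\bigl(1+o(1)\bigr)\qquad(\Delta\downarrow0).
\end{equation}
In this regime $\hat l<l_*$, so the exterior of the limit star is exactly the Schwarzschild solution.

\section{Concluding remarks}

The curvature singularity of admissible $f(R)$ models is no obstacle to the existence of static stars, at any pressure and at realistic densities. What distinguishes the strongly screened models from GR is the sign of $\rho-3P$. For stars with a pressure-dominated core they all have the same limit, and computing it requires neither a function $f$ nor any fine tuning of initial data.

Several questions remain. We have not proved uniqueness for a fixed model, although by Theorem 2 all stars with the same $P_c$ have the same limit. We give no rate of convergence, and the constant in (\ref{thr}) is not optimal. Our results also concern equilibria only. They do not decide whether the stars are stable, or whether $\phi=1$ is avoided during the collapse that forms them.

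\end{document}
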